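# Invariant line bundles on the Drinfeld tower and the second cohomology of $\mathrm{SL}_1(D)$

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let $F/\mathbb Q_p$ be finite, with uniformiser $\pi$ and residue field $\mathbb F_q$. Let $d\ge1$ and $h=d+1$. Let $D$ be the division algebra over $F$ of invariant $1/h$, with uniformiser $\Pi$ and residue field $\mathbb F=\mathbb F_{q^h}$. Put
$$G=\mathrm{SL}_h(F),\quad G_0=\mathrm{SL}_h(\mathcal O_F),\quad \Gamma=\Gamma_0=\mathrm{SL}_1(D),\quad \Gamma_n=\Gamma\cap(1+\Pi^n\mathcal O_D)\ \ (n\geq1).$$

We work over a complete algebraically closed field $C\supset\mathbb C_p$. Let $\Omega$ be the $d$-dimensional Drinfeld space, and let
$$\Omega=\Sigma^0\leftarrow\Sigma^1\leftarrow\Sigma^2\leftarrow\cdots$$
be compatible connected components of the Drinfeld tower. The covering $f\colon\Sigma^m\to\Sigma^n$ is Galois with group $\Gamma_n/\Gamma_m$. Write $\widehat{\Gamma_n}$ for the group of smooth characters $\chi\colon\Gamma_n\to C^\times$. Each $\chi$ gives a line bundle $\mathcal L_\chi=e_\chi f_*\mathcal O_{\Sigma^m}$ on $\Sigma^n$, for $m\gg0$. Group cohomology is continuous unless marked "abs".

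### Previous results

Junger proved that $\operatorname{Pic}(\Omega)=0$ and computed the units of $\Omega$ and $\Sigma^1$ [J1, J2]. Taylor proved that
$$\widehat{(\mathbb F,+)}=\widehat{\Gamma_1/\Gamma_2}\longrightarrow\operatorname{Pic}(\Sigma^1)[p]^{G_0}\tag{1}$$
is injective [T1, Theorem 4.6]. In [T2] he studied the bundles *with connection* arising from the whole tower. He also reproved the injectivity of (1), by showing that a $p$-torsion $G$-equivariant line bundle with connection on $\Sigma^1$ is determined by its underlying bundle. Equivariant line bundles on $\Omega$ itself are classified for $d=1$ in [AW, Li]. I know of no previous result on the cokernel of (1), or on its analogue for $n\ge2$.

### New results

**Theorem A.** For every $F$, every $d\geq1$ and every $n\ge1$, there is an exact sequence
$$0\to\widehat{\Gamma_n}\xrightarrow{\chi\mapsto\mathcal L_\chi}\operatorname{Pic}(\Sigma^n)[p^\infty]^{G_0}\to H^2(\Gamma,\mu_{p^\infty})\xrightarrow{\rm res}H^2(\Gamma_n,\mu_{p^\infty}).$$
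Moreover $\operatorname{Pic}(\Sigma^n)[p^\infty]^{G_0}=\operatorname{Pic}(\Sigma^n)[p^\infty]^{G}$.

In particular, $\operatorname{Pic}(\Sigma^n)$ contains the dual of the abelian group $\Gamma_n/\Gamma_{2n}$, whose exponent tends to infinity with $n$. At the first level, Taylor's injection becomes an isomorphism.

**Corollary B.** We always have $\widehat{\Gamma_1}\cong\operatorname{Pic}(\Sigma^1)[p^\infty]^{G_0}$. Suppose $(p,d)\ne(2,1)$. Let $K$ be any field as in [T1], that is, a complete extension of $\breve F((-\pi)^{1/(q-1)},\zeta_p)$. Then Taylor's map is an isomorphism
$$\widehat{(\mathbb F,+)}\xrightarrow{\ \sim\ }\operatorname{Pic}(\Sigma^1_K)[p^\infty]^{G_0}.$$
For $F=\mathbb Q_2$ and $d=1$, the map (1) is not surjective over $C$.

One ingredient is the computation of the units at all levels.

**Theorem C.** For all $n\ge1$ we have $\mathcal O(\Sigma^n)^\times=\mathcal O(\Sigma^1)^\times$, and $\Gamma$ acts trivially on this group modulo $C^\times$.

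We also compute the third term in Theorem A. Prasad and Raghunathan [PR] proved that $H^2(\mathrm{SL}_1(D),\mathbb R/\mathbb Z)$ is a cyclic $p$-group of order at least $|\mu_{p^\infty}(F)|$, unless $D$ is the quaternion algebra over $\mathbb Q_2$. Ershov [Er] gave upper bounds for $p\ge5$. He determined the group when $F$ is cyclotomic, $p\ge19$ and $h$ is not a power of $p$. For our $D$, the lower bound is exact.

**Theorem D.** Suppose $(F,d)\neq(\mathbb Q_2,1),(\mathbb Q_3,1)$. Then $H^2(\Gamma,\mu_{p^\infty})\cong H^2(\Gamma,\mathbb R/\mathbb Z)$ is cyclic of order $|\mu_{p^\infty}(F)|$. Consequently
$$\operatorname{Pic}(\Sigma^n)[p^\infty]^{G_0}\big/\widehat{\Gamma_n}$$
is cyclic of order dividing $|\mu_{p^\infty}(F)|$, with equality for $n\gg0$.

So, outside these two cases, the $\mathcal L_\chi$ exhaust the invariant $p$-power torsion at every level if and only if $\zeta_p\notin F$. We do not treat division algebras of other invariants.

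The proofs use the isomorphism between the Drinfeld and Lubin–Tate towers. Using it to compute cohomology of subgroups of $D^\times$ follows Barthel–Schlank–Stapleton–Weinstein [BSSW]. The unit filtration in §4 is modelled on Bloch–Kato [BK].

## 2. Preliminaries

### 2.1. Quoted results

**(F1) The tower** (see [T1, §3], [T2, §7]). The space $\Sigma^n$ is a connected Galois covering of $\Omega$ with group $\Gamma/\Gamma_n$, and carries a commuting action of $G$. The group $D^\times$ is transitive on the components of each level of the full tower. Hence each $t\in\mathrm{GL}_h(F)$ lifts to an automorphism $\tilde t$ of $\Sigma^n$ with $\tilde tg\tilde t^{-1}=tgt^{-1}$ for $g\in G$.

**(F2) Lubin–Tate space** [GH]. The one-dimensional formal $\mathcal O_F$-module of height $h$ over $\kappa=\overline{\mathbb F}_q$ has deformation ring $A_0=\mathcal O_{\breve F}[[x_1,\dots,x_d]]$, on which $\Gamma$ acts. The coordinates can be chosen so that the universal deformation satisfies
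$$[\pi](Z)\equiv x_iZ^{q^i}\pmod{\pi,x_1,\dots,x_{i-1},Z^{q^i+1}}.\tag{2}$$
Let $\omega$ be its module of invariant differentials. The generic fibre of $\operatorname{Spf}A_0$ is an open unit polydisc, denoted $\mathbb B$ over $C$. The period map $\mathbb B\to\mathbb P^d$ is defined over $\breve F$, is étale, and is equivariant for a homomorphism $\Gamma\to \mathrm{SL}_h(\breve F)$. It pulls $\mathcal O(1)$ back to $\omega^{-1}$, equivariantly.

**(F3) The two towers** (Faltings, Fargues; see [SW, §§6–7] and [We, §2]). Restrict the isomorphism of the towers to a fibre of the determinant map. This gives a perfectoid space $\Sigma^\infty\sim\varprojlim\Sigma^n$ with an action of $G\times\Gamma$. It is, equivariantly, a pro-étale $\Gamma_n$-torsor over $\Sigma^n$, a $G_0$-torsor over $\mathbb B$, and a $G$-torsor over $\mathbb P^d$.

Let $Y\subset\mathbb B$ be a closed polydisc centred at $0$, with preimage $\widetilde Y\subset\Sigma^\infty$. Put $Y_m=\widetilde Y/G(m)$, where $G(m)\subset G_0$ is the principal congruence subgroup. Then $\widetilde Y$ is affinoid and $\varinjlim\mathcal O(Y_m)$ is dense in $\mathcal O(\widetilde Y)$. Indeed, the infinite-level space is the generic fibre of the completed direct limit of Drinfeld's level rings.

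**(F4) Cohomology of $\Omega$.** Let $\mathcal H$ be the profinite set of $F$-rational hyperplanes. Write $\mathcal M(B)$ for the $B$-valued measures on $\mathcal H$, and $\mathcal M(B)^0$ for those of total mass zero. By [J1, Theorem A] and [J2, Theorem 4.5], $\Omega$ has trivial Picard group over any complete extension of $F$, and
$$\mathcal O(\Omega)^\times/C^\times\cong\mathcal M(\mathbb Z)^0,\qquad l/l'\mapsto\delta_l-\delta_{l'}$$
for rational linear forms $l,l'$. Hence $H^1(\Omega,\mu_{p^k})=\mathcal M(\mathbb Z/p^k)^0$.

By [CDN, Theorem 1.1], $H^2(\Omega_{\mathbb C_p},\mu_p)$ vanishes if $d=1$. If $d\geq 2$, it is dual to a generalised Steinberg representation, which is a quotient of the space of locally constant functions $G/P\to\mathbb F_p$ for a proper parabolic subgroup $P$.

**(F5) Vertices.** Each vertex $v$ of the Bruhat–Tits building gives a Berkovich point $\xi_v$ of $\Omega$. These points correspond to the components of the standard semistable model, so $\sup_\Omega|f|=\sup_v|f(\xi_v)|$ for $f\in\mathcal O(\Omega)$. If $d=1$, then $\xi_v$ has a single preimage in $\Sigma^1$, because the affinoid of $\Sigma^1$ above $v$ reduces to the irreducible curve $xy^q-x^qy=1$ [Te, Wa].

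We also use the following fact. In a compact $p$-adic Lie group, the $m$-th powers form a neighbourhood of $1$ for every $m\ge1$. So every abstract homomorphism to a group of finite exponent has open kernel.

### 2.2. The group $\Gamma$

We have $\Gamma=\Gamma_1\rtimes T$, where $\Gamma_1$ is pro-$p$ and $T$ is the cyclic group of Teichmüller lifts of norm-one elements of $\mathbb F$. Its order is $(q^h-1)/(q-1)$. The next lemma goes back to Riehm [Ri].

**Lemma 1.** The closed commutator subgroup of $\Gamma$ is $\Gamma_1$. In particular, $\Gamma$ has no nontrivial finite $p$-group quotient, and the conjugates of $T$ generate each $\Gamma/\Gamma_n$. If $(p,h)\ne(2,2)$, the closed commutator subgroup of $\Gamma_1$ is $\Gamma_2$.

*Proof.* For $r\geq1$, the group $\Gamma_r/\Gamma_{r+1}$ is $\mathbb F$ if $h\nmid r$, and $\ker(\mathrm{tr}_{\mathbb F/\mathbb F_q})$ if $h\mid r$. Let $\sigma$ be the generator of $\mathrm{Gal}(\mathbb F/\mathbb F_q)$ induced by $\Pi$. The commutator from degrees $1$ and $r$ to degree $r+1$ is
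$$(a,b)\mapsto a\sigma(b)-b\sigma^r(a).$$
If $h\mid r+1$, taking $a=1$ gives every element of trace zero. If $h\nmid r$, then $T$ acts in degree $r$ through the nontrivial character $t/\sigma^r(t)$. So commutators in $\Gamma$ fill every graded piece, which proves the first assertion.

For the last assertion, we show that the displayed commutators span degree $r+1$ in the two remaining cases.

If $h\mid r$, the commutator is $a(\sigma b-b)$. A trace-zero $b\notin\mathbb F_q$ exists unless $p=h=2$.

If $h$ divides neither $r$ nor $r+1$, let $c$ be orthogonal to all the commutators under the trace form. Then $\sigma^{-1}(ca)=c\sigma^r(a)$ for all $a$. Since $\sigma^{r+1}\ne1$, this forces $c=0$. ∎

Throughout, $\varepsilon$ denotes the idempotent $1-|T|^{-1}\sum_{t\in T}t\in\mathbb Z_{(p)}[T]$.

### 2.3. Two cohomological lemmas

**Lemma 2.** Let $P\subset G$ be a proper parabolic subgroup. No nonzero $\mathbb Z/p^k$-valued measure on $G/P$ is fixed by an open subgroup of $G$. Moreover $H^j(\Omega_{\mathbb C_p},\mu_{p^k})^G=0$ for $j=1,2$.

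*Proof.* The first part is the argument of [T1, §3]. We may assume that $k=1$ and that the open subgroup $J$ is pro-$p$. Every compact open set is a finite disjoint union of orbits $J'x$, with $J'$ open and normal in $J$. Such an orbit is infinite. For a small open normal subgroup $J''$, it is therefore a disjoint union of $p^a$ translates of $J''x$, with $a\ge1$. So it has measure zero.

By (F4), this proves the second part for $j=1$, and for $j=2$, $k=1$. The map $H^1(\Omega,\mu_{p^k})\to H^1(\Omega,\mu_{p^{k-1}})$ is onto, so $0\to H^2(\mu_p)\to H^2(\mu_{p^k})\to H^2(\mu_{p^{k-1}})$ is exact. Now induct on $k$. ∎

Let $\Lambda=\mu_{p^k}$. We regard spaces as diamonds and quotients as v-stacks. For our spaces, étale and v-cohomology with coefficients in $\Lambda$ agree [Sc, §§14–15]. Let $(Z,J)$ be one of $(\Omega,G)$, $(\mathbb P^d,\Gamma)$, $(\Sigma^\infty,G_0)$ or $(\Sigma^\infty,\Gamma_n)$. The covering $Z\to[Z/J]$ gives a spectral sequence
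$$E_1^{i,j}=H^j(Z\times\underline{J}^i,\Lambda)\Longrightarrow H^{i+j}([Z/J],\Lambda).$$

**Lemma 3.** We have $E_2^{i,0}=H^i(J,\Lambda)$ and $E_2^{0,1}=H^1(Z,\Lambda)^J$. There are natural injections $E_2^{1,1}\hookrightarrow H^1_{\rm abs}(J,H^1(Z,\Lambda))$ and $E_2^{0,2}\hookrightarrow H^2(Z,\Lambda)^J$.

*Proof.* First, $Z$ is an increasing union of connected quasi-compact quasi-separated opens $Z_r$. Only $\Sigma^\infty$ needs an argument. Exhaust $\Omega$ by connected affinoids $\Omega_r$. Let $\Delta_r\subset\Gamma$ be the monodromy group of the tower over $\Omega_r$, at a fixed base point. These closed subgroups increase, and their union is dense because every $\Sigma^n$ is connected. The Frattini subgroup $\Phi(\Gamma_1)$ is open, so for large $r$ the group $\Delta_r$ surjects onto $\Gamma/\Phi(\Gamma_1)$. Then $\Delta_r=\Gamma$, and the preimage of $\Omega_r$ in $\Sigma^\infty$ is connected.

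For a profinite set $S$, the group $H^j(Z_r\times\underline S,\Lambda)$ consists of the locally constant maps $S\to H^j(Z_r,\Lambda)$ [Sc, Proposition 14.9]. For $j=0$ this is independent of $r$, so there is no $\varprojlim^1$ term in degree one. Hence
$$H^0(Z\times\underline S,\Lambda)=\mathrm{Cont}(S,\Lambda),\qquad H^1(Z\times\underline S,\Lambda)=\varprojlim_r H^1(Z_r\times\underline S,\Lambda)\hookrightarrow\prod_{s\in S}H^1(Z,\Lambda).$$
Each $J^i$ is a disjoint union of profinite sets, and the assertions follow. ∎

## 3. Units: proof of Theorem C

Fix $n\geq 1$ and put $X=\Sigma^n$. In this section, points are Berkovich points.

**Lemma 4.** Let $u\in\mathcal O(X)^\times$ and let $Z\subset X$ be a $G_0$-stable affinoid. For all large $m$, the function $|u|$ on $Z$ is $G(m)$-invariant, and
$$z\longmapsto\prod_{g\in G_0/G(m)}|u(gz)|$$
is constant on $Z$.

*Proof.* The preimage of $Z$ in $\Sigma^\infty$ is quasi-compact. It therefore lies in $\widetilde Y$ for some closed polydisc $Y\subset\mathbb B$. By (F3), for large $m$ there is $u_m\in\mathcal O(Y_m)$ with $\|u-u_m\|\,\|u^{-1}\|<1$ on $\widetilde Y$. Then $|u_m|=|u|$ on $\widetilde Y$, so $u_m$ is a unit. Its norm $\prod_{g\in G_0/G(m)}g^*u_m$ is a unit on the closed polydisc $Y$, and so has constant absolute value. ∎

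Let $S_v\subset X$ be the fibre over $\xi_v$. It is a finite set on which $\Gamma$ acts transitively.

**Lemma 5.** For every $u\in\mathcal O(X)^\times$ and every vertex $v$, the function $|u|$ is constant on $S_v$.

*Proof.* By (F1), it suffices to treat the vertex $v_0$ fixed by $G_0$. Let $G'$ be the kernel of the action of $G_0$ on $S_{v_0}$, and put $Q=G_0/G'$. The subgroup $G'$ is open. The action of $Q$ commutes with the transitive action of $\Gamma/\Gamma_n$. So $Q$ acts freely, and is isomorphic to a subquotient of the solvable group $\Gamma/\Gamma_n$.

If $h\ge3$, then $G_0$ is perfect. Thus $Q=1$, and Lemma 4 gives the result.

Let $h=2$. By (F5), the pro-$p$ group $\Gamma_1$ is transitive on $S_{v_0}$. As $Q$ acts freely, it is a $p$-group. Let $N$ be the upper unipotent subgroup. The conjugates of $N(\mathcal O_F)$ generate $G_0$, and a proper subgroup of a finite $p$-group lies in a proper normal subgroup. Hence $N(\mathcal O_F)$ surjects onto $Q$.

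Choose $r\ge1$ with $N(\pi^r\mathcal O_F)\subset G'$. Let $Z\subset X$ be the affinoid above the ball of radius $r$ about $v_0$ in the tree. Its Shilov boundary lies in the union of the $S_v$ with $v$ at distance $r$ from $v_0$. Write such a vertex as $v=tv_0$, where $t=g_0\,\mathrm{diag}(\pi^{-r},1)$ and $g_0\in G_0$. The group
$$N_v=g_0N(\mathcal O_F)g_0^{-1}=tN(\pi^r\mathcal O_F)t^{-1}$$
fixes $S_v=\tilde tS_{v_0}$ pointwise, and $G_0=G'N_v$.

Take $m$ as in Lemma 4 with $G(m)\subset G'$. Put $w=\prod g^*u$, the product over representatives of $G'/G(m)$. For $y\in S_v$ with $v$ as above, we get
$$|w(y)|^{|Q|}=\prod_{g\in G_0/G(m)}|u(gy)|.$$
By Lemma 4, $|w|$ is constant on the Shilov boundary of $Z$. The maximum principle for $w$ and $w^{-1}$ shows that $|w|$ is constant on $Z$. On $S_{v_0}$ we have $|w|=|u|^{[G':G(m)]}$, which finishes the proof. ∎

*Proof of Theorem C.* Bounded functions on $\Omega$ are constant. Indeed, if $|f|\le1$, then $1+pf$ has an $\ell^j$-th root for every $j$ and every prime $\ell\neq p$. Its measure in (F4) is therefore zero.

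Let $u\in\mathcal O(X)^\times$ and $\gamma\in\Gamma$. By Lemma 5, $\gamma u/u$ has absolute value $1$ on every $S_v$. By (F5), the coefficients of its characteristic polynomial over $\mathcal O(\Omega)$ are bounded, hence constant. Since $X$ is connected and reduced, $\gamma u/u\in C^\times$.

Thus $\gamma\mapsto\gamma u/u$ is a character of $\Gamma/\Gamma_n$. By Lemma 1 it is trivial on $\Gamma_1$, so $u\in\mathcal O(\Sigma^1)^\times$. ∎

Write $\mathcal U=\mathcal O(\Sigma^1)^\times$. The proof also shows that $|T|$ kills $\mathcal U/\mathcal O(\Omega)^\times$.

## 4. Cyclic coverings of the Lubin–Tate disc

Call an abstract $\mathbb Z_{(p)}[\Gamma]$-module $M$ **good** if $\varepsilon M^{\Gamma_n}=0$ for all $n\geq1$. The functor $M\mapsto\varepsilon M^{\Gamma_n}$ is left exact and commutes with products. So submodules, products and extensions of good modules are good. A module is also good if it has a filtration $M=M_0\supset M_1\supset\cdots$ with zero intersection and good graded pieces.

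**Proposition 6.** $H^1(\mathbb B,\mu_{p^k})$ is good for every $k$.

We first prove two lemmas. Put $R=A_0/\pi=\kappa[[x_1,\dots,x_d]]$. Differentials of power series rings are always continuous.

**Lemma 7.** $\Omega^1_{R/\kappa}$ is good.

*Proof.* Put $R_i=R/(x_1,\dots,x_{i-1})$ for $1\le i\le d$. Let $e$ be the basis of $\omega$ given by the coordinate $Z$. By (2), $\Gamma$ acts on each $R_i$ and fixes the Hasse invariant
$$v_i=x_ie^{q^i-1}\in\omega^{q^i-1}\otimes R_i.$$

*Step 1: $\kappa((x_d))^{\Gamma_n}=\kappa$.* Suppose a nonconstant element is fixed. Then some nonzero $f\in x_dR_d$ is fixed, and hence so is the finite-index subfield $\kappa((f))$. So an open subgroup of $\Gamma$ acts trivially on $R_d$. Its elements then lift to automorphisms of the universal formal module over $R_d$.

An open subgroup of $\Gamma$ spans $D$ over $F$. So the endomorphism ring of this formal module has $\mathcal O_F$-rank at least $h^2$. But this ring embeds in the endomorphism ring of the geometric generic fibre. That fibre has height $d$ by (2), so its endomorphism ring has rank $d^2<h^2$. This is a contradiction.

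*Step 2: $\omega^j\otimes R_d$ is good for all $j\in\mathbb Z$.* Let $s\ne0$ be fixed by $\Gamma_n$, and let $a$ be its order of vanishing. By Step 1, $s^{q^d-1}/v_d^{\,j}$ is constant, so $j=a(q^d-1)$. By Step 1 again, $s/v_d^{\,a}$ is constant. So $s$ is fixed by all of $\Gamma$.

*Step 3: $\Omega^1_{R/\kappa}\otimes\omega^j\otimes R_d$ is good for all $j$.* The period map gives a $\Gamma$-equivariant isomorphism $\det\Omega^1\cong\omega^h$ on the generic fibre over $\breve F$. A unit on the open polydisc is a constant times a unit of $A_0$. After rescaling, the isomorphism is therefore defined over $A_0$.

For $i\le d-1$, the span of $dx_1,\dots,dx_i$ in $\Omega^1_{R/\kappa}\otimes R_d$ is $\Gamma$-stable. By the invariance of $v_i$, the $i$-th graded piece is $\omega^{1-q^i}\otimes R_d$. Taking determinants shows that the remaining rank-one quotient is also a power of $\omega$. Now apply Step 2.

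*Step 4.* For $i<d$, the $x_i$-adic filtration on $\Omega^1_{R/\kappa}\otimes\omega^j\otimes R_i$ has zero intersection. Its graded pieces are
$$\Omega^1_{R/\kappa}\otimes\omega^{j-a(q^i-1)}\otimes R_{i+1},\qquad a\ge0.$$
Descending induction on $i$, starting from Step 3, finishes the proof. ∎

**Lemma 8.** Let $A=\mathcal O_C[[x_1,\dots,x_d]]$. Then $M=A^\times/A^{\times p}$ is good.

*Proof.* Normalise the valuation by $\mathrm{val}(p)=1$, and fix compatible rational powers $p^s\in C$. Write $\Omega^1_A=\bigoplus A\,dx_i$.

For rational $0<\delta\le\mathrm{val}(\pi)$, the ring $\mathcal O_C/p^\delta$ is a $\kappa$-algebra. The group $\Gamma$ acts on $A/p^\delta=(\mathcal O_C/p^\delta)[[x]]$ by substituting power series over $\kappa$ with no constant term. Apply all $\kappa$-linear forms $\mathcal O_C/p^\delta\to\kappa$ coefficientwise. This embeds $\Omega^1_A/p^\delta$ equivariantly in a product of copies of $\Omega^1_{R/\kappa}$. So $\Omega^1_A/p^\delta$ is good, by Lemma 7.

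Put $U^0=A^\times$, and $U^s=1+p^sA$ for $s>0$. Let $M^s$ be the image of $U^s$ in $M$. For rational $0\le s<p/(p-1)$, put
$$\delta=\delta(s)=\min\{\mathrm{val}(\pi),\ 1-s+s/p\}>0.$$
Consider the equivariant homomorphism
$$\theta\colon U^s\to\Omega^1_A/p^\delta,\qquad u\mapsto p^{-s}\,du/u.$$
We claim that
$$\ker\theta=U^{s+\delta}\cdot(U^s\cap A^{\times p}).\tag{3}$$

Clearly $\theta$ kills $U^{s+\delta}$. Suppose $w^p\in U^s$. Then $w\in U^{s/p}$. This is clear if $s=0$. If $s>0$, then at each point of $\mathbb B$ some factor of $w^p-1=\prod_{\zeta^p=1}(w-\zeta)$ has valuation at least $s/p$. Also $\mathrm{val}(1-\zeta)\ge1/(p-1)>s/p$. So $|w-1|\le|p|^{s/p}$ on $\mathbb B$, as required. It follows that $p^{-s}\,d(w^p)/w^p\in p^{1-s+s/p}\Omega^1_A$, so $\theta(w^p)=0$.

For the converse, note that $df\equiv0\pmod{p^\delta}$ implies $f\equiv g^p\pmod{p^\delta}$ for some $g\in A$. Indeed, only monomials $x^{p\nu}$ survive modulo $p^\delta$, and we may take $p$-th roots of their coefficients.

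Now let $\theta(u)=0$. If $s=0$, take $f=u$; then $g$ is a unit and $u/g^p\in U^\delta$. If $s>0$, write $u=1+p^sf$. Then $df\equiv0\pmod {p^\delta}$. Since $1+s/p\ge s+\delta$, we have
$$(1+p^{s/p}g)^p\equiv1+p^sg^p\equiv u\pmod{p^{s+\delta}}.$$
This proves (3). Hence $M^s/M^{s+\delta}$ embeds in $\Omega^1_A/p^\delta$, and is good.

Define $s_0=0$ and $s_{i+1}=s_i+\delta(s_i)$. This sequence stays below $p/(p-1)$ and converges to it. It remains to show that $\bigcap_iM^{s_i}=0$.

Constants are $p$-th powers, so we may normalise representatives by $u(0)=1$. If such a $u$ lies in $U^{s}$, then $|u-1|\le|p|^{s}r$ on the closed polydisc of radius $r<1$. For fixed $r$ and large $i$, we have $|p|^{s_i}r<|p|^{p/(p-1)}$, which ensures that the binomial series for the $p$-th root converges. So a representative of a class in $\bigcap_iM^{s_i}$ has a $p$-th root on every closed polydisc in $\mathbb B$. The roots with value $1$ at the origin glue to an element of $A^\times$. ∎

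*Proof of Proposition 6.* The sequence $0\to H^1(\mathbb B,\mu_p)\to H^1(\mathbb B,\mu_{p^k})\to H^1(\mathbb B,\mu_{p^{k-1}})$ is exact, so we may assume $k=1$. As $\operatorname{Pic}(\mathbb B)$ need not vanish, we enlarge $C$.

Fix a nonprincipal ultrafilter on $\mathbb N$. The bounded sequences in $C$, modulo those whose absolute values have ultralimit zero, form a valued field. Let $C'$ be a complete algebraically closed extension of this field, and put $A'=\mathcal O_{C'}[[x]]$. The equivariant map
$$H^1(\mathbb B,\mu_p)\to H^1(\mathbb B_{C'},\mu_p)$$
is injective, since a nontrivial $\mu_p$-torsor is connected and remains so over $C'$ [Co, §3.2]. By Lemma 8 for $C'$, it suffices to show that the image lies in the submodule $A'^\times/A'^{\times p}$.

Exhaust $\mathbb B$ by closed polydiscs $B_i$ of strictly increasing radii $r_i$. Since $\operatorname{Pic}(B_i)=0$, a class $c$ is given on $B_i$ by a unit $u_i$ with $u_i(0)=1$. For $j\ge i$, write $u_j=u_iw_{ij}^p$ on $B_i$ with $w_{ij}(0)=1$. The coefficients of $x^\nu$ in $u_j$ and $w_{ij}$ are bounded by $r_j^{-|\nu|}$ and $r_i^{-|\nu|}$ respectively.

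As $j$ varies, these coefficient sequences define $u\in A'^\times$ and $w_i\in C'[[x]]$ with $u=u_iw_i^p$. The coefficient bounds show that $w_i$ is a unit on $B_{i-1,C'}$. So $c_{C'}$ and the Kummer class of $u$ agree on every $B_{i,C'}$. As these polydiscs are connected, the two classes agree on $\mathbb B_{C'}$. ∎

## 5. Proofs of Theorem A and Corollary B

Put $\mathcal P=\varinjlim_m\operatorname{Pic}(\Sigma^m)$.

**Proposition 9.** For $n\ge1$, the image of $\operatorname{Pic}(\Sigma^n)[p^\infty]^{G_0}$ in $\mathcal P$ is fixed by $\Gamma$.

*Proof.* The image is a $\Gamma/\Gamma_n$-module. By Lemma 1, it suffices to show that $T$ acts trivially on it. So let $L\in\varepsilon\operatorname{Pic}(\Sigma^n)[p^k]^{G_0}$. We must show that $L$ dies in $\mathcal P$.

Put $\Lambda=\mu_{p^k}$ and consider the Kummer sequence
$$0\to\mathcal U/\mathcal U^{p^k}\to H^1(\Sigma^n,\Lambda)\to\operatorname{Pic}(\Sigma^n)[p^k]\to0.$$
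By Theorem C, $\varepsilon$ kills the first term. So $L$ has a unique lift $c\in\varepsilon H^1(\Sigma^n,\Lambda)$, and $c$ is $G_0$-invariant. Its pullback $\tilde c$ to $\Sigma^\infty$ is fixed by $G_0\times\Gamma_n$.

Lemma 3 for $\Sigma^\infty\to\mathbb B$ gives a $\Gamma$-equivariant exact sequence
$$0\to H^1(G_0,\Lambda)\to H^1(\mathbb B,\Lambda)\to H^1(\Sigma^\infty,\Lambda)^{G_0}\to H^2(G_0,\Lambda).$$
The group $\Gamma$ acts trivially on the outer terms. Hence $\tilde c$ lifts to some $b\in\varepsilon H^1(\mathbb B,\Lambda)$.

The map $\gamma\mapsto\gamma b-b$ is a homomorphism from $\Gamma_n$ to $H^1(G_0,\Lambda)$. The target has finite exponent, so the kernel is open. Thus $b$ is fixed by some $\Gamma_m$, and Proposition 6 gives $b=\varepsilon b=0$. Therefore $\tilde c=0$.

By Lemma 3 for $\Sigma^\infty\to\Sigma^n$, the class $c$ comes from $H^1(\Gamma_n,\Lambda)$. So $c$, and hence $L$, dies at a finite level. ∎

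*Proof of Theorem A.* Take the Hochschild–Serre sequences for $\mathbb G_m$ and the finite coverings $\Sigma^m\to\Sigma^n$, and pass to the direct limit over $m$. By Theorem C we obtain, for every $n\ge0$, an exact sequence
$$0\to H^1(\Gamma_n,\mathcal U)\to\operatorname{Pic}(\Sigma^n)\to\mathcal P^{\Gamma_n}\xrightarrow{\partial_n}H^2(\Gamma_n,\mathcal U)\to H^2(\Sigma^n,\mathbb G_m).\tag{4}$$
Here $\mathcal U$ is a discrete module. These sequences are $G$-equivariant and compatible with restriction.

*The case $n\geq1$.* The pro-$p$ group $\Gamma_n$ acts trivially on $\mathcal U$, so
$$H^1(\Gamma_n,\mathcal U)=\operatorname{Hom}(\Gamma_n,\mu_{p^\infty})=\widehat{\Gamma_n}.$$
Up to the sign convention for descent, the first map in (4) is $\chi\mapsto\mathcal L_\chi$. This map is therefore injective. Also, the divisible group $\mu_{p^\infty}$ is a direct summand of $\mathcal U$, so
$$H^2(\Gamma_n,\mu_{p^\infty})\hookrightarrow H^2(\Gamma_n,\mathcal U).\tag{5}$$

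*The case $n=0$.* Since $|T|$ kills $\mathcal U/\mathcal O(\Omega)^\times$, the group $\Gamma$ acts trivially on $\mathcal U\otimes\mathbb Z_{(p)}$. Write this module as $\mu_{p^\infty}\oplus W$ with $W$ torsion-free. By Lemma 1,
$$H^2(\Gamma,W)=\operatorname{Hom}(\Gamma,W\otimes\mathbb Q/\mathbb Z_{(p)})=0.$$
So the $p$-primary part of the torsion group $H^2(\Gamma,\mathcal U)$ is $H^2(\Gamma,\mu_{p^\infty})$.

This part maps to zero in $H^2(\Omega,\mathbb G_m)$. Indeed, each class comes from some $H^2(\Gamma,\mu_{p^k})$. Its image in $H^2(\Omega_{\mathbb C_p},\mu_{p^k})$ is $G$-invariant, because the tower is $G$-equivariant. That image vanishes by Lemma 2, and so it also vanishes over $C$.

Since $\operatorname{Pic}(\Omega)=0$, sequence (4) now gives
$$\partial_0\colon\mathcal P^\Gamma[p^\infty]\xrightarrow{\ \sim\ }H^2(\Gamma,\mu_{p^\infty}).\tag{6}$$
In particular, $G$ acts trivially on $\mathcal P^\Gamma[p^\infty]$.

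*Conclusion.* For $n\ge1$, let $E_n\subset\operatorname{Pic}(\Sigma^n)$ be the preimage of $\mathcal P^\Gamma[p^\infty]$. On $\mathcal P^\Gamma$ we have $\partial_n=\mathrm{res}\circ\partial_0$. So (4), (5) and (6) give an exact sequence
$$0\to\widehat{\Gamma_n}\to E_n\to H^2(\Gamma,\mu_{p^\infty})\xrightarrow{\rm res}H^2(\Gamma_n,\mu_{p^\infty}).$$
Thus $E_n$ is a $p$-primary torsion group, and $G$ acts trivially on both $\widehat{\Gamma_n}$ and $E_n/\widehat{\Gamma_n}$. The action on $E_n$ is then given by a homomorphism $G\to\operatorname{Hom}(E_n/\widehat{\Gamma_n},\widehat{\Gamma_n})$. This is trivial because $G$ is perfect. With Proposition 9 we get
$$E_n\subset\operatorname{Pic}(\Sigma^n)[p^\infty]^G\subset\operatorname{Pic}(\Sigma^n)[p^\infty]^{G_0}\subset E_n.\qquad∎$$

*Proof of Corollary B.* The index $[\Gamma:\Gamma_1]$ is prime to $p$, so the restriction map in Theorem A is injective for $n=1$. This proves the first assertion. If $(p,d)\ne(2,1)$, then $\widehat{\Gamma_1}=\widehat{(\mathbb F,+)}$ by Lemma 1.

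For general $K$, let $C$ be its completed algebraic closure. It suffices to show that $\operatorname{Pic}(\Sigma^1_K)[p]\to\operatorname{Pic}(\Sigma^1_C)$ is injective. Let $L$ be in the kernel. The bundle $\bigotimes_{t\in T}t^*L$ descends to $\Omega_K$, so it is trivial. Thus $L=\varepsilon L$, and $L$ lifts to some $c\in\varepsilon H^1(\Sigma^1_K,\mu_p)$.

We have $c_C\in\varepsilon(\mathcal U/\mathcal U^p)=0$. So the torsor $c$ is not geometrically connected, and it splits over a finite Galois extension $K'/K$ [Co, §3.2]. As $\Sigma^1_{K'}$ is connected, $c$ comes from $H^1(\mathrm{Gal}(K'/K),\mu_p)$. Therefore $T$ fixes $c$, and $c=\varepsilon c=0$.

Finally, let $F=\mathbb Q_2$ and $d=1$. The quaternion group $Q_8$ lies in $\Gamma_1$. It meets $\Gamma_3$ trivially, since $-1\notin\Gamma_3$. Also $|\Gamma_1/\Gamma_3|=8$, and $\Gamma_3/\Gamma_4\cong\mathbb F_4$ is central in $\Gamma_1/\Gamma_4$. So $\Gamma_1/\Gamma_4\cong Q_8\times\mathbb F_4$. This group has $16$ characters of order dividing $2$, whereas $|\mathbb F|=4$. ∎

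## 6. Proof of Theorem D

**Lemma 10.** If $d[F:\mathbb Q_p]\ge2$, then $H^1_{\rm abs}(G,\mathcal M(\mathbb Z/p^k))=0$.

*Proof.* By dévissage we may assume $k=1$. Write $\mathcal M=\mathcal M(\mathbb F_p)=\varprojlim M_m$, where $M_m=\mathbb F_p[\mathbb P^d(\mathcal O_F/\pi^m)]$. Let $J\subset G_0$ be a torsion-free open pro-$p$ subgroup, of dimension $e$ over $\mathbb Q_p$.

Restriction $H^1_{\rm abs}(G,\mathcal M)\to H^1_{\rm abs}(J,\mathcal M)$ is injective. Indeed, if a cocycle $c$ vanishes on $J$, then $c(g)$ is fixed by $J\cap gJg^{-1}$, and so is zero by Lemma 2.

Every cocycle $J\to M_m$ is continuous, since on the open kernel of the action it is a homomorphism to a group of exponent $p$. As the $M_m$ are finite,
$$H^1_{\rm abs}(J,\mathcal M)=\varprojlim H^1(J,M_m).$$

By Lazard and Serre [La, Se], a torsion-free $p$-adic analytic pro-$p$ group is a Poincaré duality group whose cohomological dimension equals its dimension. So the last group is dual to
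$$\varinjlim H^{e-1}(J,M_m^*)=H^{e-1}(J,\mathrm{Cont}(\mathcal H,\mathbb F_p))=\bigoplus_{x\in J\backslash\mathcal H}H^{e-1}(J_x,\mathbb F_p),$$
where the second equality is Shapiro's lemma. Each stabiliser $J_x$ is torsion-free of dimension $e-d[F:\mathbb Q_p]<e-1$. So the sum vanishes. ∎

*Proof of Theorem D.* Take $C=\mathbb C_p$ and $\Lambda=\mu_{p^k}$, and write $p^w=|\mu_{p^\infty}(F)|$. By Lemma 1,
$$H^2(\Gamma,\Lambda)=H^2(\Gamma,\mu_{p^\infty})[p^k].$$
To see that $H^2(\Gamma,\mu_{p^\infty})$ is cyclic of order $p^w$, it therefore suffices to prove
$$|H^2(\Gamma,\Lambda)|=p^{\min(k,w)}\quad\text{for all }k\geq1.\tag{7}$$

Suppose first that $d=1$, $F=\mathbb Q_p$ and $p\ge5$. Then $\Gamma$ has dimension $3$, has no $p$-torsion, and acts on its Lie algebra with determinant $1$. Poincaré duality gives $H^2(\Gamma,\mathbb F_p)\cong H^1(\Gamma,\mathbb F_p)^*=0$. This proves (7), since $w=0$.

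Now suppose $d[F:\mathbb Q_p]\ge2$. By (F3),
$$\mathfrak X:=[\Sigma^\infty/(G\times\Gamma)]=[\mathbb P^d/\Gamma]=[\Omega/G].$$
We count $H^2(\mathfrak X,\Lambda)$ by applying Lemma 3 to each presentation. In each one, the equivariant bundle $\mathcal O(1)$ has a Chern class in $H^2(\mathfrak X,\Lambda)$, defined by the Kummer sequence on the v-site.

*First presentation.* We have $H^1(\mathbb P^d,\Lambda)=0$. The group $H^2(\mathbb P^d,\Lambda)=\mathbb Z/p^k$ is generated by $c_1(\mathcal O(1))$, which comes from $\mathfrak X$. This gives an exact sequence
$$0\to H^2(\Gamma,\Lambda)\to H^2(\mathfrak X,\Lambda)\to\mathbb Z/p^k\to0.\tag{8}$$

*Second presentation.* By Lemma 2, $E_2^{0,1}=E_2^{0,2}=0$. This gives an exact sequence
$$0\to H^2(G,\Lambda)\to H^2(\mathfrak X,\Lambda)\xrightarrow{\rho}H^1_{\rm abs}(G,\mathcal M(\mathbb Z/p^k)^0).\tag{9}$$
Apply Lemmas 2 and 10 to
$$0\to\mathcal M(\mathbb Z/p^k)^0\to\mathcal M(\mathbb Z/p^k)\to\mathbb Z/p^k\to0.$$
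They show that the target of $\rho$ is cyclic of order $p^k$. It is generated by the cocycle $g\mapsto\delta_{gl}-\delta_l$, for any nonzero rational linear form $l$.

On $\Omega$, the section $l$ trivialises $\mathcal O(1)$, and the equivariant structure becomes the cocycle $g\mapsto gl/l$. So $\rho(c_1(\mathcal O(1)))$ is represented, up to sign, by the Kummer classes of the units $gl/l$. By (F4), this is the generator just described. Hence $\rho$ is onto.

Comparing (8) and (9) gives $|H^2(\Gamma,\Lambda)|=|H^2(G,\Lambda)|$. By Moore's theorem [Mo], the universal topological central extension of $\mathrm{SL}_h(F)$ has kernel $\mu(F)$. Thus $H^2(G,\Lambda)=\operatorname{Hom}(\mu(F),\Lambda)$, which has order $p^{\min(k,w)}$. This proves (7).

Next, $H^2(\Gamma,\mathbb R/\mathbb Z)=H^2(\Gamma,\mathbb Q/\mathbb Z)$. Its prime-to-$p$ part agrees with that of $H^2(T,\mathbb Q/\mathbb Z)$, which is zero because $T$ is cyclic. So it is isomorphic to $H^2(\Gamma,\mu_{p^\infty})$.

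Finally, every class in the finite group $H^2(\Gamma,\mu_{p^\infty})$ is inflated from some $\Gamma/\Gamma_n$. The restriction map in Theorem A therefore vanishes for $n\gg0$, which gives the last assertion. ∎

## References

- [AW] K. Ardakov, S. Wadsley, *Equivariant line bundles with connection on the p-adic upper half plane*, arXiv:2309.05462.
- [BK] S. Bloch, K. Kato, *p-adic étale cohomology*, Publ. Math. IHÉS 63 (1986).
- [BSSW] T. Barthel, T. Schlank, N. Stapleton, J. Weinstein, *On Hopkins' Picard group*, preprint (2024).
- [CDN] P. Colmez, G. Dospinescu, W. Nizioł, *Integral p-adic étale cohomology of Drinfeld symmetric spaces*, Duke Math. J. 170 (2021).
- [Co] B. Conrad, *Irreducible components of rigid spaces*, Ann. Inst. Fourier 49 (1999).
- [Er] M. Ershov, *On the second cohomology of the norm one group of a p-adic division algebra*, Michigan Math. J. 72 (2022).
- [GH] B. Gross, M. Hopkins, *Equivariant vector bundles on the Lubin–Tate moduli space*, Contemp. Math. 158 (1994).
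- [J1] D. Junger, *Cohomologie analytique des arrangements d'hyperplans*, Algebra Number Theory 17 (2023).
- [J2] D. Junger, *Équations pour le premier revêtement de l'espace symétrique de Drinfeld*, arXiv:2202.01018.
- [La] M. Lazard, *Groupes analytiques p-adiques*, Publ. Math. IHÉS 26 (1965).
- [Li] G. Linden, *Classification of equivariant line bundles on the Drinfeld upper half plane*, arXiv:2510.10330.
- [Mo] C. Moore, *Group extensions of p-adic and adelic linear groups*, Publ. Math. IHÉS 35 (1968).
- [PR] G. Prasad, M. S. Raghunathan, *Topological central extensions of SL₁(D)*, Invent. Math. 92 (1988).
- [Ri] C. Riehm, *The norm 1 group of a p-adic division algebra*, Amer. J. Math. 92 (1970).
- [Sc] P. Scholze, *Étale cohomology of diamonds*, arXiv:1709.07343.
- [Se] J.-P. Serre, *Sur la dimension cohomologique des groupes profinis*, Topology 3 (1965).
- [SW] P. Scholze, J. Weinstein, *Moduli of p-divisible groups*, Camb. J. Math. 1 (2013).
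- [T1] J. Taylor, *Line bundles on the first Drinfeld covering*, Épijournal Géom. Algébrique 8 (2024), Article 16.
- [T2] J. Taylor, *Equivariant vector bundles with connection on Drinfeld symmetric spaces*, arXiv:2406.14543.
- [Te] J. Teitelbaum, *Geometry of an étale covering of the p-adic upper half plane*, Ann. Inst. Fourier 40 (1990).
- [Wa] H. Wang, *L'espace symétrique de Drinfeld et correspondance de Langlands locale I*, Math. Z. 278 (2014).
- [We] J. Weinstein, *Semistable models for modular curves of arbitrary level*, Invent. Math. 205 (2016).
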